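\documentclass[10pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\D}{D}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\nid}{\noindent}

\begin{document}

\title{\textbf{Divisibility in free groups and\\ an explicit common multiple}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nid Bou-Rabee and McReynolds showed that the divisibility function of a
nonabelian free group has no logarithmic upper bound, settling a problem of
Bogopolski. We give a proof that fits on a page and quotes no theorem. It uses
one explicit word, which is nontrivial by inspection, and the inequality
$1+\dots+s>s^2/2$. Prime numbers play no part.
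\end{abstract}

\nid MSC classes: 20E05, 20E26
\vskip.05in
\nid keywords: \emph{divisibility function, free groups, laws, residual finiteness.}

\section{Introduction}

\nid This note aims to prove the main theorem of Bou-Rabee--McReynolds
\cite{BM} with as few tools as possible. The theorem concerns the size of the
index needed to separate a short element of a free group from the identity.
\smallskip

\nid Let $\Gamma$ be a group with finite generating set $X$ and word length
$\norm{\cdot}_X$. The \emph{divisibility} of a nontrivial $\gamma\in\Gamma$ is
\[ \D_\Gamma(\gamma)=\min\set{[\Gamma:\Delta]~:~\Delta<\Gamma,\ \gamma\notin\Delta}, \]
taken to be $\infty$ if every finite index subgroup contains $\gamma$. Its
largest value on nontrivial elements of length at most $n$ is written
$\max\D_{\Gamma,X}(n)$. As usual, $f\preceq g$ says that $f(n)\le Cg(Cn)$ for
some constant $C$ and all $n$. The infinite cyclic group has logarithmic
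divisibility \cite{Bou}, and Bogopolski \cite[Problem 15.35]{Kou} raised the
corresponding question for the free group $F_m$ of rank $m>1$.\smallskip

\nid \textbf{Question.} \emph{Is $\max\D_{F_m,X}(n)\preceq\log(n)$?}\smallskip

\nid The answer is Theorem 1.4 of \cite{BM}.

\begin{thm}[Bou-Rabee--McReynolds]\label{Main}
For every $m>1$, we have $\max\D_{F_m,X}(n)\npreceq\log(n)$.
\end{thm}

\nid Our argument also covers all finitely generated groups with a nonabelian
free subgroup, and gives a lower bound of order $(\log n/\log\log n)^2$ for all
large $n$ (Corollary \ref{General}).\smallskip

\nid The earlier proofs of Theorem \ref{Main} start from a short nontrivial word
that dies whenever one of several powers of a generator $x$ dies. The 2009
preprint of \cite{BM} builds this word from commutators, choosing a conjugator at
each step, and continues with the Prime Number Theorem and an induction on covers
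of the figure eight. The journal version uses Landau's theorem on the largest
order of a permutation and obtains the bound $(\log n)^2/\log\log n$. The
shortest account we know is that of Kozma--Thom \cite[Section 2]{KT}. It also
invokes Landau's theorem, and it keeps the commutators nontrivial by a case
analysis based on the description of commuting elements in a free group and on
Sch\"utzenberger's theorem that a nontrivial commutator is not a proper power.
Independently of \cite{BM}, Gimadeev--Vyalyi \cite{GV} found laws for symmetric
groups that already give the order of growth in Corollary \ref{General}. The
positive laws of Xu--Regan \cite{XR}, built by covering the orders of permutations
with products of prime powers, imply Theorem \ref{Main} as well. The main theorem
of \cite{KT} is far stronger than all of these bounds, but it depends on the
classification of finite simple groups.\smallskip

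\nid We keep the two-step plan of \cite{BM} and \cite{KT} and remove the outside
input from both steps. First, we conjugate $x^k$ by $y^k$ before any commutator
is formed. The exponent $k$ then labels its own factor, and factors with
different labels cannot cancel. This replaces the general lemma on combining
words, along with its choices, its cases and the theorems behind it. Second, we
count the distinct cycle lengths of a permutation, which replaces Landau's
theorem and the Prime Number Theorem.\smallskip

\nid What we offer is a simpler proof, not a new strategy or a new bound, and its
ingredients are familiar. Balanced commutators of conjugates of powers of $x$
appear in Hadad \cite{Had} and Kassabov--Matucci \cite[Lemma 10]{KM}, and the same
bracketing solves the picture-hanging puzzle \cite{Pic}. The conjugates
$y^kxy^{-k}$ are a textbook free set. The count of cycle lengths is folklore (see
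\cite{ST} for another use). We know \cite{GV} only through its abstract and the
report in \cite{KT}. The form of its bound suggests that it uses the same count,
so we claim no priority over it for either step.

\section{An explicit common multiple}\label{Word}

\nid Here we write down the word used in the proof and check its properties.

\paragraph{\textbf{Notation.}} From now on, $x,y\in\Gamma$ freely generate a free
subgroup of rank two, and $c=\max\set{\norm{x}_X,\norm{y}_X}$. For $\Gamma=F_m$,
take two members of a free basis. We write $[u,v]=uvu^{-1}v^{-1}$.

\paragraph{\textbf{1. The construction.}} Let $I$ be a set of consecutive
positive integers whose size is a power of $2$. Define $\delta_I$ by
\[ \delta_{\set{k}}=y^kx^ky^{-k},\qquad \delta_I=[\delta_J,\delta_K]\quad
\text{if }\abs{I}>1, \]
where $J$ and $K$ are the lower and upper halves of $I$. For instance,
$\delta_{\set{1,2}}=y\,x\,y\,x^2\,y^{-1}x^{-1}y\,x^{-2}y^{-2}$.

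\paragraph{\textbf{2. Its properties.}} In the language of \cite{BM}, the next
statement says that we have a short common multiple of $x,x^2,\dots,x^N$.

\begin{prop}\label{Multiple}
Let $N$ be a power of $2$ and $\delta=\delta_{\set{1,\dots,N}}$.
\begin{itemize}
\item[(a)] $\delta\ne1$ and $\norm{\delta}_X\le 3cN^3$.
\item[(b)] A normal subgroup of $\Gamma$ that contains one of $x,x^2,\dots,x^N$
contains $\delta$.
\end{itemize}
\end{prop}

\begin{proof}
By induction, $\delta_I$ is a product of $\abs{I}^2$ factors $y^kx^{\pm k}y^{-k}$
with $k\in I$, in which neighboring factors have different $k$. Indeed, inversion
preserves this form, and the four parts of
$\delta_J\delta_K\delta_J^{-1}\delta_K^{-1}$ draw their labels alternately from
the disjoint sets $J$ and $K$. Thus, with $t=N^2$,
\[ \delta=y^{k_1}x^{\pm k_1}\,y^{k_2-k_1}x^{\pm k_2}\cdots
y^{k_t-k_{t-1}}x^{\pm k_t}\,y^{-k_t}. \]
No exponent is zero, so this word is reduced and $\delta\neq1$. Each of the $N^2$
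factors has length at most $3cN$, which proves (a).

For (b), a normal subgroup containing $x^k$ contains $\delta_{\set{k}}$. A normal
subgroup containing $u$ or $v$ contains $[u,v]$. Hence it contains $\delta_I$
whenever $k\in I$.
\end{proof}

\section{The proof of Theorem \ref{Main}}

\nid The idea is that on the cosets of a subgroup of small index, a small power of
$x$ acts trivially, and $\delta$ must then act trivially too.

\begin{proof}[Proof of Theorem \ref{Main}]
Take $N$ and $\delta$ as in Proposition \ref{Multiple}, and let $\Delta<\Gamma$ be
a subgroup of finite index $q$ with $\delta\notin\Delta$. Let
$\ell_1<\dots<\ell_s$ be the distinct cycle lengths of $x$ acting on
$\Gamma/\Delta$. Then
\[ s^2/2<1+\dots+s\le\ell_1+\dots+\ell_s\le q, \]
so $k=\ell_1\cdots\ell_s\le q^s\le q^{\sqrt{2q}}$. The kernel of the action
contains $x^k$. It does not contain $\delta$, which moves the coset $\Delta$. By
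Proposition \ref{Multiple}(b), $k>N$, and therefore
\begin{equation}\label{Key}
\log N<\sqrt{2q}\,\log q.
\end{equation}
If $\max\D_{\Gamma,X}(n)\preceq\log(n)$, then by Proposition \ref{Multiple}(a) we
can choose $\Delta$ with $q=O(\log N)$. Inequality (\ref{Key}) becomes
$\log N=O(\sqrt{\log N}\,\log\log N)$, which fails for large $N$.
\end{proof}

\nid The proof used nothing about $\Gamma$ except the pair $x,y$. Solving
(\ref{Key}) for $q$ gives the quantitative form promised in the introduction.

\begin{cor}\label{General}
If a finitely generated group $\Gamma$ has a nonabelian free subgroup, then for
all sufficiently large $n$,
\[ \max\D_{\Gamma,X}(n)\ge\left(\frac{\log n}{9\log\log n}\right)^2. \]
\end{cor}

\begin{proof}
Let $N$ be the largest power of $2$ with $3cN^3\le n$, so that $N^3>n/(24c)$. Put
$q=\D_\Gamma(\delta)$, which is at most $\max\D_{\Gamma,X}(n)$. If
$q\ge(\log n)^2$, we are done. Otherwise $\log q<2\log\log n$, and (\ref{Key})
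gives
\[ \sqrt{q}>\frac{\log(n/(24c))}{6\sqrt2\,\log\log n}. \]
Since $6\sqrt2<9$, the bound follows for large $n$.
\end{proof}

\end{document}
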